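\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}
\title[The Vlasov--Poisson system with a diffuse wall]{On global bounded solutions for the planar Vlasov--Poisson system with a partially absorbing diffuse wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded solutions of the repulsive Vlasov--Poisson system in a convex planar domain exist for all time, for data of any size, when the wall re-emits particles diffusely and absorbs an arbitrarily small fixed fraction of them. Without absorption we show that a solution stays bounded as long as its energy and its $L\log^{14}L$ norm do.
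\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded convex domain with $C^\infty$ boundary and outward unit normal $n_x$. We study a plasma in $\Omega$ whose wall is grounded and re-emits particles diffusely:
\begin{gather}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad t>0,\ x\in\Omega,\ v\in\R^2,\label{V}\\
E=-\nabla\phi,\qquad -\Delta\phi=\rho=\int_{\R^2}f\,dv,\qquad \phi|_{\partial\Omega}=0,\label{P}\\
f(0,x,v)=f_0(x,v),\label{I}\\
f(t,x,v)=\int_{u\cdot n_x>0}K(t,x,v,u)f(t,x,u)\,u\cdot n_x\,du+S(t,x,v),\label{BC}
\end{gather}
where \eqref{BC} is imposed for $x\in\partial\Omega$ and $v\cdot n_x<0$. Here $f\ge0$ is the distribution function, $K$ is the scattering kernel of the wall and $S$ is a prescribed emission. The basic example is the thermal wall
\begin{equation}\label{thermal}
K=\theta\,(2\pi)^{-1/2}\,\Theta^{-3/2}e^{-|v|^2/2\Theta},
\end{equation}
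which has temperature $\Theta=\Theta(t,x)$ and returns a fraction $\theta$ of the particles that hit it. Our question is whether a solution that starts bounded can become unbounded in finite time.

In the whole space the answer is no. Global classical solutions were obtained by Ukai and Okabe \cite{UO} in two dimensions, and by Pfaffelmoser \cite{Pf} and Lions and Perthame \cite{LP} in three.

With a boundary, derivatives of $f$ may be singular \cite{G94,G95}, but large data are well understood if the wall absorbs particles or reflects them specularly. Weak solutions for prescribed inflow or local reflection were constructed in \cite{Al,BA,We}. Global strong solutions were obtained in a half-space in \cite{G94,HV09} and in convex domains in \cite{Hw,HV10,HJV,CI}. All these results rely on the maximum principle for $f$.

For a diffuse wall that principle fails, however small $\theta>0$ is. If the outgoing distribution equals $1$ for $|u|\le Q$, the distribution re-emitted by \eqref{thermal} has size $\theta Q^3$. Thus the field can accelerate particles, the wall can turn their speed into phase-space density, and the new density can strengthen the field. Mischler \cite{M10} constructed global renormalized solutions for the Maxwell boundary condition, with $f$ bounded only in $L\log L$. Bounded solutions have been constructed, for the system with Boltzmann collisions, near a Maxwellian by Cao, Kim and Lee \cite{CKL}, and for short times by Chen, Kim and Li \cite{CKLi}. For large data and long times in dimension at least two, we know of no earlier bound for $f$ in any $L^p$ with $p>1$, with or without absorption.

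This paper answers the question in the plane for every $\theta<1$, and for general kernels. We do not settle the conservative case $\theta=1$, for which we obtain only a continuation criterion, and we do not treat three dimensions.

The main new ingredient is an estimate for the characteristics that end at one given point of the wall. The flux at that point weights a velocity of size $R$ by $R$. We therefore need the velocities of size $R$ that are strongly deflected to have measure summably smaller than $1/R$, although the only available bound on $\rho$ is slightly better than $L^1$. The sign of the charge makes this possible. Along a fast trajectory, the focusing effect of the field is a total time derivative, plus a space-charge term that defocuses, plus an error of order $|\partial_tE|/R$. This is familiar in the paraxial approximation of beam optics \cite{Re}. We prove an exact version for pairs of trajectories in a rough field.

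Several tools come from earlier work. Correcting a kinetic quantity by the potential, and then estimating $\partial_t\phi$ through the current, is a technique of \cite{HV09,HJV}. The control of trajectories by maximal functions is due to Crippa and De Lellis \cite{CD}. Averaging over paths is the usual proof of pointwise Sobolev inequalities, as in \cite{Ha}. Estimating a diffuse flux by discarding a small set of backward trajectories is as in \cite{G10}.

The results are stated in Section 2. Section 3 contains the Deflection Lemma and the resulting flux estimate for the linear problem. Local solutions are constructed in Section 4, and Section 5 gives the global bound on the flux and completes the proofs.

\section{Main Result}

We write $\jap v=(1+|v|^2)^{1/2}$, $D=\operatorname{diam}\Omega$ and $a\wedge b=a_1b_2-a_2b_1$. The current and the outgoing flux are
\[
j(t,x)=\int_{\R^2}vf\,dv,\qquad J(t,x)=\int_{u\cdot n_x>0}f(t,x,u)\,u\cdot n_x\,du\quad(x\in\partial\Omega).
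\]
The data are measurable, and we use two assumptions.

\medskip
1. \textbf{Decay condition.} For some $k>5$ and $A>0$,
\begin{equation}\label{A1}
0\le f_0(x,v),\ K(t,x,v,u),\ S(t,x,v)\le A\jap v^{-k}.
\end{equation}

2. \textbf{Absorption condition.} For some $\theta<1$ and all $t,x,u$,
\begin{equation}\label{A2}
\int_{v\cdot n_x<0}K(t,x,v,u)\,|v\cdot n_x|\,dv\le\theta .
\end{equation}

Both hold for the kernel \eqref{thermal} if $\theta<1$ and $\Theta$ lies between two positive constants. No smallness, smoothness or compatibility is required.

A \emph{bounded solution} on $[0,T]$ is a function $f\ge0$, together with a trace on $(0,T)\times\partial\Omega\times\R^2$ also denoted by $f$, with the following properties. Both are essentially bounded after multiplication by $\jap v^k$, and we let $\|f\|_{k,T}$ be the larger of the two bounds. Equations \eqref{P} and \eqref{BC} hold. Finally, for all $\zeta\in C^1_c([0,T)\times\overline\Omega\times\R^2)$,
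\begin{multline}\label{weak}
\int_0^T\!\!\iint f\,(\partial_t\zeta+v\cdot\nabla_x\zeta+E\cdot\nabla_v\zeta)\,dx\,dv\,dt+\iint f_0\,\zeta(0)\,dx\,dv\\
=\int_0^T\!\!\int_{\partial\Omega}\int f\zeta\;v\cdot n_x\,dv\,d\sigma\,dt .
\end{multline}

\medskip
\textbf{Global existence.}

\begin{thm}\label{main}
Assume \eqref{A1} and \eqref{A2}. Then \eqref{V}--\eqref{BC} has a solution on $[0,\infty)$ that is a bounded solution on every finite interval. Moreover, every bounded solution on $[0,T]$ satisfies
\[
\|f\|_{k,T}\le C(T,\Omega,A,k,\theta).
\]
In particular $\rho$, $E$ and $J$ remain bounded on finite time intervals.
\end{thm}

Absorption is used only to bound the quantity
\[
H(T)=\sup_{0\le t\le T}\iint f\,\bigl(\jap v^2+\log^{14}(e+f)\bigr)\,dx\,dv .
\]
The rest of the proof gives the following criterion.

\begin{thm}\label{criterion}
Assume only \eqref{A1}. Then a bounded solution exists on some interval $[0,T_0]$, and every bounded solution on $[0,T]$ with $H(T)\le H_0$ satisfies
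\[
\|f\|_{k,T}\le C(T,\Omega,A,k,H_0).
\]
Consequently a solution can be continued as long as $H$ stays bounded.
\end{thm}

\begin{rem}
For the wall \eqref{thermal} with $\theta=1$, constant $\Theta$ and $S=0$, the free energy bounds $H$ with the exponent $14$ replaced by $1$, see \cite{M10}. We do not close this logarithmic gap. Uniqueness is not discussed here; the estimates apply to all bounded solutions.
\end{rem}

\section{Deflection Lemma and Linear Problem}

In this section the field $E$ is given. Put
\[
\Psi_a(s)=s\log^a(e+s),\qquad G=|\nabla_xE|+|\partial_tE|+|E|^2 .
\]
For $a\ge1$ the function $\Psi_a$ is convex and doubling. We call $E$ \emph{admissible with constant $B$} if, for almost every $t$,
\begin{equation}\label{adm}
\operatorname{curl}E=0,\qquad \rho:=\operatorname{div}E\ge0,\qquad \int_\Omega\Psi_6(G(t,x))\,dx\le B .
\end{equation}
Functions on $\Omega$ are extended by zero. We write $\M$ for the Hardy--Littlewood maximal operator in $x$, and $g=\M G$.

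We recall a classical inequality. If a sublinear operator $L$ is of weak type $(1,1)$ and bounded on $L^2(\Omega)$, then
\begin{equation}\label{zyg}
\int_\Omega\Psi_a(|LF|)\le C\Bigl(1+\int_\Omega\Psi_{a+1}(|F|)\Bigr).
\end{equation}
It follows by integrating the bound
\[
|\{|LF|>s\}|\le Cs^{-1}\int_{|F|>s}|F|+Cs^{-2}\int_{|F|\le s}|F|^2
\]
against $\Psi_a'(s)\,ds$ over $s\ge1$. Taking $L=\M$ and $a=5$, we get for an admissible field
\begin{equation}\label{tail}
\int_\Omega\Bigl(g(t,x)-\frac1s\Bigr)_+dx\le\frac{C}{\log^5(1/s)},\qquad 0<s\le 1/e .
\end{equation}

Up to the end of Lemma \ref{deflection}, $E$ is admissible, smooth on $\R\times\overline\Omega$, and bounded together with its first derivatives. The constants depend only on $\Omega$ and $B$.

Here is the idea. We follow all trajectories that leave one point, and stop each of them when it has met too much of $g$. Those still running separate linearly, so their spatial density is at most $C/t^2$. This in turn shows that few of them are stopped. At speed $R$ the stopping threshold can be taken proportional to $R$, which produces the factor $1/R$ that we need.

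We begin with estimates for line integrals. Fix a time and two distinct points $x_0,x_1\in\overline\Omega$. Put
\[
r=|x_1-x_0|,\qquad m=\tfrac12(x_0+x_1),\qquad \bar g=g(x_0)+g(x_1),\qquad \lambda_*=\frac r{4D}.
\]
For $0\le\lambda\le\lambda_*$ and $b\in\Omega$, let $\ell_\lambda$ be the polygonal path from $x_0$ to $x_1$ with one corner at $z=m+\lambda(b-m)$. It lies in $\overline\Omega$ by convexity. The symbol $\Av$ denotes the average over $b\in\Omega$. Since $E$ and $\partial_tE$ are gradients, their line integrals from $x_0$ to $x_1$ do not depend on the path.

\begin{lem}\label{paths}
For $0\le\lambda\le\lambda_*$ and $i=0,1$ we have
\begin{gather}
\lambda\Av\int_{\ell_\lambda}G\,|dy|\le Cr\min\{r\bar g,\ \bar g^{1/2}\},\label{p1}\\
|E(x_1)-E(x_0)|+\Bigl|\int_{x_0}^{x_1}\partial_tE\cdot dy\Bigr|\le Cr\bar g,\label{p2}\\
r|E(x_i)|+\Bigl|\int_{x_0}^{x_1}E\cdot dy\Bigr|+\Bigl|\Av\int_{\ell_\lambda}dy\wedge E\Bigr|\le Cr\bar g^{1/2}.\label{p3}
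\end{gather}
\end{lem}

\begin{proof}
For $F\ge0$ let
\[
I(F)=\sum_{i=0,1}\int_{|y-x_i|<r}\frac{F(y)}{|y-x_i|}\,dy .
\]
A dyadic decomposition gives $I(F)\le Cr\sum_i\M F(x_i)$. We also have Hedberg's inequality \cite{He},
\begin{equation}\label{hed}
\int_{\R^2}\frac{F(y)}{|y-x|}\,dy\le C\bigl(\|F\|_{L^1}\,\M F(x)\bigr)^{1/2}.
\end{equation}
Since $\|G\|_{L^1}\le B$ and $(\M|E|)^2\le g$, it follows that
\begin{equation}\label{IG}
I(G)\le C\min\{r\bar g,\bar g^{1/2}\},\qquad I(|E|)\le Cr\bar g^{1/2}.
\end{equation}

Let $\lambda>0$. The corner $z$ is uniformly distributed on a set of area $\lambda^2|\Omega|$ and diameter $\lambda D$, which lies within distance $r$ of each $x_i$. A ray from $x_i$ meets this set in length at most $\lambda D$. In polar coordinates about $x_i$,
\[
\Av\int_{[x_i,z]}F\,|dy|\le\frac{\lambda D\,r}{\lambda^2|\Omega|}\int_{S^1}\int_0^rF(x_i+s\omega)\,ds\,d\omega .
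\]
Hence $\lambda\Av\int_{\ell_\lambda}F\,|dy|\le CrI(F)$. With $F=G$ this is \eqref{p1}, and the choice $\lambda=\lambda_*$ gives \eqref{p2}.

With $F=|E|$ and $\lambda=\lambda_*$ we obtain the bound for the second term in \eqref{p3}, and for the third term when $\lambda=\lambda_*$. By the divergence theorem, the flux $\int_{\ell_\lambda}dy\wedge E$ differs from the flux through $[x_0,x_1]$ by at most the integral of $\rho$ over the triangle $x_0zx_1$. This integral is at most $CrI(G)\le Cr\bar g^{1/2}$, so the bound for the third term holds for all $\lambda$. Finally $|E(x_i)|^2\le G(x_i)\le Cg(x_i)$, because $G$ is continuous on $\overline\Omega$.
\end{proof}

The next lemma is where the sign of $\rho$ is used.

\begin{lem}\label{pair}
Let $X_0,X_1$ solve $X''=E(t,X)$ in $\overline\Omega$ on an interval on which $\xi=X_1-X_0\neq0$. Put $r=|\xi|$ and $\bar g=g(t,X_0)+g(t,X_1)$. Then
\begin{equation}\label{crude}
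\xi\cdot\xi''\ge-C\bar g\,r^2 .
\end{equation}
If in addition $|X_0'|\ge R/2$ with $R\ge1$, there is a locally Lipschitz function $\Gamma(t)$ such that, almost everywhere,
\begin{equation}\label{fine}
|\Gamma|\le C\frac{\bar g^{1/2}}R\,r^2,\qquad
\xi\cdot\xi''\ge\Gamma'-C\frac{\bar g^{1/2}}R\,r|\xi'|-C\frac{\bar g}R\,r^2 .
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{crude} follows from \eqref{p2}. For \eqref{fine}, let $V=X_0'$ and
\[
\alpha=\frac{V\cdot\xi}{|V|^2},\qquad \beta=\frac{V\wedge\xi}{|V|^2},\qquad \lambda=\frac{|V\wedge\xi|}{4D|V|}\le\lambda_*\le\frac14 .
\]
Then
\begin{equation}\label{split}
\xi\cdot\xi''=\alpha\,V\cdot\xi''+\beta\,V\wedge\xi'' .
\end{equation}
Since $|V'|=|E(t,X_0)|\le C\bar g^{1/2}$, we have
\begin{equation}\label{coef}
|\alpha|+|\beta|\le\frac{Cr}R,\qquad|\beta|\le\frac{C\lambda}R,\qquad
R|\alpha'|+R|\beta'|+|\lambda'|\le C\Bigl(|\xi'|+\frac{r\bar g^{1/2}}R\Bigr).
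\end{equation}
Using the moving paths $\ell_{\lambda(t)}$ from $X_0(t)$ to $X_1(t)$, define
\[
P=\int_{X_0}^{X_1}E\cdot dy,\qquad F=\Av\int_{\ell_\lambda}dy\wedge E,\qquad\Gamma=\alpha P+\beta F .
\]
The bound for $|\Gamma|$ follows from \eqref{p3}.

Parametrize each path by $y(t,\sigma)$, affinely in $\sigma$ on each leg. It is locally Lipschitz in $t$. With $E$ evaluated at $(t,y(t,\sigma))$ and subscripts denoting derivatives,
\[
(y_\sigma\wedge E)_t-(y_t\wedge E)_\sigma=y_\sigma\wedge\partial_tE-\rho\;y_t\wedge y_\sigma .
\]
Integrate this in $\sigma$. The contributions of the corner cancel because $y_t$ is continuous in $\sigma$. Differentiate also $P$, which is a difference of two values of a potential. Since $X_1'=V+\xi'$ and $\xi''=E(X_1)-E(X_0)$, we find
\begin{align*}
V\cdot\xi''&=P'-\xi'\cdot E(X_1)-\int_{X_0}^{X_1}\partial_tE\cdot dy,\\
V\wedge\xi''&=F'-\xi'\wedge E(X_1)-\Av\int_{\ell_\lambda}dy\wedge\partial_tE+\Av\int_{\ell_\lambda}\rho\;y_t\wedge dy .
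\end{align*}
We insert these formulas into \eqref{split} and write $\alpha P'+\beta F'=\Gamma'-\alpha'P-\beta'F$. Put
\[
\mathcal E=\frac{\bar g^{1/2}}R\,r|\xi'|+\frac{\bar g}R\,r^2 .
\]
By \eqref{p3} and \eqref{coef}, the terms $\alpha'P$ and $\beta'F$, and the two terms containing $E(X_1)$, are bounded by $C\mathcal E$. So are the terms containing $\partial_tE$. For the first use \eqref{p2}, and for the second use $|\beta|\le C\lambda/R$ and \eqref{p1}. Thus
\begin{equation}\label{last}
\xi\cdot\xi''\ge\Gamma'-C\mathcal E+\beta\Av\int_{\ell_\lambda}\rho\;y_t\wedge dy .
\end{equation}

The corner has velocity $z'=(1-\lambda)(V+\xi'/2)+\lambda'(b-m)$. On each leg, $y_t$ is a convex combination of $z'$ and the velocity of an endpoint. Hence
\[
y_t=\nu V+O(|\xi'|+|\lambda'|),\qquad \tfrac34\le\nu\le1 .
\]
The two legs are the vectors $\xi/2\pm\lambda(b-m)$, and our choice of $\lambda$ gives $|V\wedge\lambda(b-m)|\le|V\wedge\xi|/4$. Therefore $\beta\,V\wedge dy\ge0$ along the whole path. As $\rho\ge0$, the part $\nu V$ of $y_t$ makes a nonnegative contribution to \eqref{last}. By \eqref{p1} and \eqref{coef}, the remaining part is bounded in absolute value by
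\[
C\frac\lambda R\bigl(|\xi'|+|\lambda'|\bigr)\Av\int_{\ell_\lambda}G\,|dy|
\le C\frac{r\bar g^{1/2}}R\bigl(|\xi'|+|\lambda'|\bigr)\le C\mathcal E .\qedhere
\]
\end{proof}

Inequalities of this form force linear separation.

\begin{lem}\label{ode}
Let $\xi\in C^2([0,t_1];\R^2)$ with $\xi(0)=0$ and $\xi'(0)\ne0$, and put $r=|\xi|$. Let $\gamma,h\ge0$ be bounded functions with
\[
\gamma^2\le h,\qquad\int_0^{t_1}\gamma\,dt\le\frac1{50},\qquad\int_0^{t_1}t\,h\,dt\le\frac1{50}.
\]
Suppose that on the maximal interval $(0,t_2)\subset(0,t_1)$ on which $r>0$ there is a locally Lipschitz $\Gamma$ with
\[
|\Gamma|\le\gamma r^2,\qquad\xi\cdot\xi''\ge\Gamma'-\gamma r|\xi'|-hr^2\quad\text{a.e.}
\]
Then $r(t)\ge t|\xi'(0)|/5$ on $[0,t_1]$.
\end{lem}

\begin{proof}
Let $q=\xi\cdot\xi'-\Gamma$ and $p=q/r^2$. Then $|r'/r-p|\le\gamma$, so $|\xi'|/r\ge p-\gamma$. For $s\ge0$ we have $s^2-\gamma s\ge(s-\gamma)_+^2-\gamma^2$. Wherever $p>0$, it follows that
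\[
\frac{q'}{r^2}\ge\frac{|\xi'|^2}{r^2}-\gamma\frac{|\xi'|}r-h\ge(p-2\gamma)_+^2-2h\ge p^2-4\gamma p-2h,
\]
and hence
\[
p'=\frac{q'}{r^2}-2p\,\frac{r'}r\ge-p^2-6\gamma p-2h .
\]
Put $w=1/(tp)$. Since $p=1/t+O(1)$ near $t=0$, we have $w=1+O(t)$. As long as $0<w\le2$,
\[
w'+\frac{w-1}t\le6\gamma w+2thw^2\le12\gamma+8th .
\]
The integral of the right side is at most $2/5$. Looking at the intervals where $w\ge1$, we get $w\le7/5$. By continuity, $0<w\le7/5$ on all of $(0,t_2)$. Integrating the same inequality gives $\int_0^t(w-1)\,ds/s\le7/5$. Finally,
\[
\Bigl(\log\frac rt\Bigr)'\ge\frac1t\Bigl(\frac1w-1\Bigr)-\gamma\ge-\frac{w-1}t-\gamma .
\]
Thus $r\ge e^{-7/5-1/50}\,t|\xi'(0)|\ge t|\xi'(0)|/5$ on $(0,t_2)$, and so $t_2=t_1$.
\end{proof}

We can now prove the main estimate. Fix $x\in\partial\Omega$. For $v\cdot n_x<0$ let $X(t,v)$ solve $X''=E(t,X)$ with $X(0)=x$ and $X'(0)=v$. Put $V=X'$, and let $t_*(v)\in(0,\infty]$ be the first time at which $X$ returns to $\partial\Omega$.

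\begin{lem}[Deflection Lemma]\label{deflection}
There are constants $C$ and $R_*$, depending only on $\Omega$ and $B$, with the following properties.

\emph{(a)} Let $0<\kappa\le1$. For all $\tau\le\tau_0(\kappa,\Omega,B)$,
\[
\bigl|\{v:\ |V(t,v)-v|>\kappa\text{ for some }t\le\min(\tau,t_*(v))\}\bigr|\le\frac{C}{\kappa^2\log^2(1/\tau)} .
\]

\emph{(b)} For all $R\ge R_*$,
\[
\bigl|\{v:\ |v|\ge R,\ |V(t,v)-v|>R/2\text{ for some }t\le t_*(v)\}\bigr|\le\frac{C}{R\log^2R}.
\]
\end{lem}

\begin{proof}
Let $c_0>0$ be a small constant depending on $\Omega$ and $B$. In case (a) we consider all inward velocities and put $\eta=c_0\kappa^2$. In case (b) we consider the inward velocities with $|v|\ge R$ and put $\eta=c_0R$ and $\tau=4D/R$. By taking $\tau_0$ small and $R_*\ge2$ large, we may assume in both cases that
\begin{equation}\label{tau}
\tau\le1/e,\qquad\int_0^\tau\log^2(1/s)\,ds\le\eta/2 .
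\end{equation}
Define
\[
\Lambda(t,v)=\int_0^ts\log^2(1/s)\,g(s,X(s,v))\,ds .
\]
Let $t(v)$ be the largest $t\le\min(\tau,t_*(v))$ with $\Lambda(t,v)\le\eta$. We call $v$ \emph{stopped} if $t(v)<\min(\tau,t_*(v))$. In that case $\Lambda(t(v),v)=\eta$.

\textbf{Step 1. Before stopping, the deflection is small.} We have $\int_0^\tau ds/(s\log^2(1/s))\le1$. By the Cauchy--Schwarz inequality, along $X(\cdot,v)$,
\begin{equation}\label{along}
\int_0^{t(v)}s\,g\,ds\le\eta,\qquad\int_0^{t(v)}g^{1/2}\,ds\le\eta^{1/2}.
\end{equation}
Hence $|V(t,v)-v|\le C\eta^{1/2}$ for $t\le t(v)$. For small $c_0$, this is at most $\kappa$ in case (a) and at most $R/2$ in case (b). In case (b) the component of $V$ along $v$ is then at least $R/2$, so $t(v)\le2D/R<\tau$. Thus in case (b) a velocity that is not stopped has $t(v)=t_*(v)$. In both cases, the set to be estimated is contained in the set $Z$ of stopped velocities.

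\textbf{Step 2. Before stopping, trajectories separate.} Let $v\ne\tilde v$ and $t\le\min(t(v),t(\tilde v))$. We apply Lemmas \ref{pair} and \ref{ode} to $\xi=X(\cdot,\tilde v)-X(\cdot,v)$. In case (a) we use \eqref{crude}, with $\Gamma=\gamma=0$ and $h=C\bar g$. In case (b) the speeds are at least $R/2$ by Step 1, and we use \eqref{fine}, with $\gamma=C\bar g^{1/2}/R$ and $h=C^2\bar g/R$. By \eqref{along}, the hypotheses of Lemma \ref{ode} hold if $c_0$ is small. Therefore
\[
|X(t,v)-X(t,\tilde v)|\ge t|v-\tilde v|/5 .
\]
So $v\mapsto X(t,v)$ is injective on $\{t(v)>t\}$, and its inverse is $5/t$-Lipschitz. For every Borel function $F\ge0$ it follows that
\begin{equation}\label{push}
\int_{t(v)>t}F(X(t,v))\,dv\le\frac{25}{t^2}\int_\Omega F(y)\,dy .
\end{equation}

\textbf{Step 3. Few velocities are stopped.} If $v\in Z$, then \eqref{tau} gives
\[
\frac\eta2\le\int_0^{t(v)}s\log^2(1/s)\Bigl(g(s,X(s,v))-\frac1s\Bigr)_+ds .
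\]
We integrate over $Z$ and use \eqref{push} and \eqref{tail}:
\[
\frac\eta2\,|Z|\le C\int_0^\tau\frac{ds}{s\log^3(1/s)}\le\frac C{\log^2(1/\tau)} .
\]
This proves both (a) and (b).
\end{proof}

We turn to the linear problem. Let $E\in W^{1,4}((0,T)\times\Omega)$, so that $E$ is continuous up to the boundary. We prescribe $f_0$ and the incoming trace $f_-$, both nonnegative and at most $A'\jap v^{-k}$ for some $A'$. We use two known facts.

\smallskip
(L1) \cite{DL,M00} A bounded solution of \eqref{weak} with such a field is continuous in time with values in $L^1_{\rm loc}$, and it is renormalized. That is, for $\Phi\in C^1$ the function $\Phi(f)$ satisfies \eqref{weak} with datum $\Phi(f_0)$ and trace $\Phi(f)$. In particular, solutions that are $O(\jap v^{-k})$ are unique and depend monotonically on $(f_0,f_-)$.

\smallskip
(L2) \cite{Ba,BP} If $E$ is smooth, the solution and its outgoing trace are given almost everywhere by the value of the data at the point where the backward characteristic first meets $\partial\Omega$ or $\{t=0\}$. Null sets of data do not affect this formula.

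\smallskip
A general $E$ is handled by approximation. Extend it to $t\in\R$ by its values at $t=0$ and $t=T$. Take a probability density $\omega\in C_c^\infty(\R\times\Omega)$ and, for $0<\varepsilon\le1/2$, put
\[
E^\varepsilon(t,x)=\iint E\bigl(t-\varepsilon s,(1-\varepsilon)x+\varepsilon b\bigr)\,\omega(s,b)\,ds\,db .
\]
Then $E^\varepsilon$ is smooth on $\R\times\overline\Omega$, $\|E^\varepsilon\|_\infty\le\|E\|_\infty$, and $E^\varepsilon\to E$ uniformly. If $E$ is admissible with constant $B$, Jensen's inequality shows that $E^\varepsilon$ is admissible with constant $4B$. By (L2), the solutions $f^\varepsilon$ with data $(f_0,f_-)$ and their traces are uniformly $O(\jap v^{-k})$. They converge weak-$*$ to the unique solution $f$ with field $E$ and to its trace. In the limit, $f$ and its trace satisfy
\begin{equation}\label{weight}
f(t,x,v)\le A'\jap{(|v|-Q(t))_+}^{-k},\qquad Q(t)=\int_0^t\|E(s)\|_\infty\,ds .
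\end{equation}

\begin{thm}\label{linear}
Let $E\in W^{1,4}((0,T)\times\Omega)$. Let $N\ge0$ be a bounded nondecreasing function on $(-\infty,T]$, and suppose that
\[
0\le f_0\le A\jap v^{-k},\qquad0\le f_-(t,x,v)\le A(1+N(t))\jap v^{-k}.
\]

\emph{(a)} If $E$ is admissible with constant $B$, there are $\delta,C_1>0$, depending only on $\Omega,A,k,B$, such that almost everywhere
\[
J(t,x)\le\tfrac12(1+N(t))+C_1(1+N(t-\delta)).
\]

\emph{(b)} There are $\delta_0\in(0,1)$ and $C_0$, depending only on $\Omega,A,k$, such that if $T\le\delta_0$ and $T\|E\|_\infty\le\delta_0$, then $J\le\frac12(1+N(T))+C_0$ almost everywhere.
\end{thm}

\begin{proof}
Both inequalities pass to weak-$*$ limits, so we may assume that $E$ is smooth. Fix $(t,x)$, and follow the characteristic backward from $(t,x,u)$, where $u\cdot n_x>0$. Suppose that this flight ends, at the wall or at time $0$, after a time $s_b$ and with velocity $V_b$. By (L2), for almost all $(t,x,u)$,
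\begin{equation}\label{foot}
f(t,x,u)\le A(1+N(t-s_b))\jap{V_b}^{-k}.
\end{equation}
If the flight ends at time $0$, then simply $f(t,x,u)\le A$. The reversed field $E(t-\cdot,\cdot)$ is admissible with the same constant, so Lemma \ref{deflection} applies to the backward flights.

(a) We choose in turn $R_0\ge R_*$ large, $\mu\in(0,1)$ small and $\delta$ small. Split the outgoing velocities into five sets.

$U_1$: $|u|\ge R_0$, and $|V-u|\le|u|/2$ during the whole flight. Here $|V_b|\ge|u|/2$, so the contribution of $U_1$ to $J$ is at most $C(1+N(t))R_0^{3-k}$.

$U_2$: the other velocities with $|u|\ge R_0$. We apply Lemma \ref{deflection}(b) to each shell $R\le|u|<2R$ with $R=2^iR_0$. The contribution is at most
\[
C(1+N(t))\sum_{i\ge0}\frac1{\log^2(2^iR_0)}\le\frac{C(1+N(t))}{\log R_0}.
\]

$U_3$: $|u|<R_0$ and $u\cdot n_x\le\mu$. The contribution is at most $A(1+N(t))R_0\mu^2$.

$U_4$: $|u|<R_0$, $u\cdot n_x>\mu$, and $|V-u|>\mu/2$ at some moment within the first $\delta$ units of time of the flight. By Lemma \ref{deflection}(a), the contribution is at most $C(1+N(t))R_0\mu^{-2}\log^{-2}(1/\delta)$.

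$U_5$: the remaining velocities. After a time $s\le\min(\delta,s_b)$ the position is $x-s\bar u$, where $|\bar u|\le R_0+1$ and $\bar u\cdot n_x\ge\mu/2$. If $\delta$ is small in terms of $\Omega$, $R_0$ and $\mu$, this point lies in an open disc contained in $\Omega$ and tangent to $\partial\Omega$ at $x$. So either $s_b>\delta$, or the flight ends at time $0$. The contribution is at most $\pi AR_0^3(1+N(t-\delta))$.

With the parameters chosen in the stated order, the first four contributions add up to at most $\frac12(1+N(t))$. This proves (a).

(b) Use the same splitting, with $R_0\ge1$ and $\mu$ chosen so that $U_1$ and $U_3$ contribute at most $\frac12(1+N(T))$. If $\delta=\delta_0\le\mu/2$, every velocity changes by at most $\mu/2$ during its flight, so $U_2$ and $U_4$ are empty. If $\delta_0$ is small, all flights in $U_5$ end at time $0$, and they contribute at most $\pi AR_0^3$.
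\end{proof}

\section{Iterative construction of local solutions}

In this section we assume only \eqref{A1}.

\subsection{The field is controlled by the density and the current}

Let $\chi$ map $\Omega$ conformally onto the unit disc. It extends to a smooth diffeomorphism of the closures \cite[Chapter 3]{Po}. The Green function of $\Omega$ is
\[
\mathcal G(x,y)=\frac1{2\pi}\log\left|\frac{1-\chi(x)\overline{\chi(y)}}{\chi(x)-\chi(y)}\right| .
\]
The modulus of the numerator is at least that of the denominator, which is comparable to $|x-y|$. Hence every derivative of $\mathcal G$ of order $i=1,2,3$ is $O(|x-y|^{-i})$. In particular, by \eqref{hed},
\begin{equation}\label{Ebound}
|E|^2\le C\|\rho\|_{L^1}\,\M\rho .
\end{equation}

Let $f=O(\jap v^{-k})$ solve \eqref{weak} with any bounded field, and let $\phi$ be the potential of its density. Testing with functions $\zeta(t,x)$ that vanish on $\partial\Omega$, we see that $\partial_t\phi$ is the solution in $H_0^1(\Omega)$ of
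\begin{equation}\label{phit}
\int_\Omega\nabla\partial_t\phi\cdot\nabla\zeta\,dx=\int_\Omega j\cdot\nabla\zeta\,dx\qquad\text{for all }\zeta\in H_0^1(\Omega).
\end{equation}
The operators $\rho\mapsto\nabla^2\phi$ and $j\mapsto\nabla\partial_t\phi$ are bounded on $L^2(\Omega)$. Their kernels are $\nabla_x^2\mathcal G$ and $\nabla_x\nabla_y\mathcal G$. By the Calder\'on--Zygmund theorem \cite[Chapter I]{St}, they are of weak type $(1,1)$ and bounded on $L^p$ for $1<p<\infty$. Consequently, on a bounded time interval,
\begin{equation}\label{W14}
\|\nabla\phi\|_{W^{1,4}((0,T)\times\Omega)}\le C\bigl(\|\rho\|_\infty+\|j\|_\infty\bigr).
\end{equation}

\subsection{The wall condition can be solved in a given field}

\begin{prop}\label{given}
Let $E\in W^{1,4}((0,T)\times\Omega)$, with $T\le\delta_0$ and $T\|E\|_\infty\le\delta_0$. Then \eqref{V}, \eqref{I}, \eqref{BC} has a solution with $\|f\|_{k,T}\le A_1$, where $A_1\ge A$ depends only on $\Omega,A,k$. Its restriction to $[0,t]$ depends only on the restriction of $E$ to $[0,t]$.
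\end{prop}

\begin{proof}
Put $f^0=0$. Let $f^{i+1}$ solve the linear problem with datum $f_0$, and with incoming trace equal to the right side of \eqref{BC} evaluated at $f^i$. The sequence increases by (L1). Let $N_i$ be the essential supremum of the outgoing flux of $f^i$. Theorem \ref{linear}(b) gives $N_{i+1}\le\frac12(1+N_i)+C_0$, so $N_i\le1+2C_0$. By \eqref{weight} with $Q\le1$, we get $\|f^i\|_{k,T}\le A_1$. The monotone limit has all the stated properties.
\end{proof}

\subsection{The nonlinear problem has a local solution}

\begin{prop}\label{local}
There is $T_0=T_0(\Omega,A,k)>0$ such that \eqref{V}--\eqref{BC} has a bounded solution on $[0,T_0]$.
\end{prop}

\begin{proof}
By \eqref{Ebound}, there is $A_2\ge1$ such that any $0\le f\le A_1\jap v^{-k}$ generates a field of size at most $A_2$. Put $T_0=\delta_0/A_2$. For $\varepsilon>0$ we solve the problem in which the field $E_\varepsilon(t)$ is generated by $f_\varepsilon((t-\varepsilon)_+)$. This is done by applying Proposition \ref{given} on $[0,\varepsilon]$, then on $[0,2\varepsilon]$, and so on up to $T_0$. At each stage the field is already known, is bounded by $A_2$, and belongs to $W^{1,4}$ by \eqref{W14}.

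We obtain $\|f_\varepsilon\|_{k,T_0}\le A_1$, and the fields $E_\varepsilon$ are bounded in $W^{1,4}$. Along a subsequence $\varepsilon\to0$, the fields converge uniformly, and the functions $f_\varepsilon$ and their traces converge weak-$*$. Because of the uniform decay in $v$, we can pass to the limit in \eqref{weak}, \eqref{BC} and the delayed Poisson equation. The limit is a bounded solution.
\end{proof}

\section{Global bound for $N(t)$}

Let $f$ be a bounded solution on $[0,T]$. From now on
\[
N(t)=\operatorname*{ess\,sup}_{(0,t)\times\partial\Omega}J\quad(0<t\le T),\qquad N(t)=0\quad(t\le0).
\]
We first show that $H$ controls $N$, and then that absorption controls $H$.

\begin{prop}\label{admissible}
If $H(T)\le H_0$, then $E$ is admissible with a constant $B=B(\Omega,H_0)$.
\end{prop}

\begin{proof}
Only the integral bound in \eqref{adm} needs proof. Let $\varrho=\int\jap vf\,dv$, so that $\rho,|j|\le\varrho$. Apply Jensen's inequality with the probability density $(2\pi)^{-1}\jap v^{-3}$:
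\[
\Psi_7(\varrho)\le\int\jap vf\,\log^7\bigl(e+2\pi\jap v^4f\bigr)\,dv
\le C\int f\,\bigl(\jap v^2+\log^{14}(e+f)\bigr)\,dv .
\]
Thus $\int_\Omega\Psi_7(\varrho)\,dx\le CH_0$. Now apply \eqref{zyg} with $a=6$ to the operators $\rho\mapsto\nabla^2\phi$, $j\mapsto\nabla\partial_t\phi$ and $\rho\mapsto\M\rho$. In view of \eqref{Ebound}, this bounds the three terms of $G$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{criterion}}]
Local existence is Proposition \ref{local}. Let $H(T)\le H_0$. By \eqref{A1} and \eqref{BC}, the incoming trace is at most $A(1+N(t))\jap v^{-k}$ almost everywhere. Theorem \ref{linear}(a) applies, by \eqref{W14} and Proposition \ref{admissible}. Taking the essential supremum over $(0,t)\times\partial\Omega$ gives
\[
N(t)\le\tfrac12(1+N(t))+C_1(1+N(t-\delta)).
\]
Since $N(t)$ is finite, $1+N(t)\le(2+2C_1)(1+N(t-\delta))$. Therefore
\[
1+N(T)\le(2+2C_1)^{1+T/\delta}.
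\]

Now \eqref{weight} holds with $A'=A(1+N(T))$. It gives $\|\rho(t)\|_\infty\le C(1+Q(t))^2$. By \eqref{Ebound} and $\|\rho\|_{L^1}\le H_0$,
\[
Q'(t)=\|E(t)\|_\infty\le C(1+Q(t)).
\]
Gronwall's inequality bounds $Q(T)$, and then \eqref{weight} bounds $\|f\|_{k,T}$. All constants depend only on $T,\Omega,A,k,H_0$.

Suppose finally that $f$ is defined on $[0,T_*)$, with $T_*<\infty$ and $H$ bounded. Then $\jap v^kf(t)$ is bounded uniformly for $t<T_*$. Proposition \ref{local} can be applied at any such $t$ with the same time step, so the solution extends beyond $T_*$.
\end{proof}

\begin{prop}\label{Hbound}
Assume \eqref{A1} and \eqref{A2}. Every bounded solution on $[0,T]$ satisfies $H(T)\le C(1+T)$, where $C$ depends only on $\Omega,A,k,\theta$.
\end{prop}

\begin{proof}
At a point $(t,x)$ of the wall, the incoming trace satisfies
\begin{equation}\label{in}
f_-\le A(1+J)\jap v^{-k},\qquad\int_{v\cdot n_x<0}f_-\,|v\cdot n_x|\,dv\le\theta J+C .
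\end{equation}
Since $k>5$, we may use $1$ and $|v|^2$ as test functions. The balance of mass gives, for $t\le T$,
\begin{equation}\label{mass}
\iint f(t)\,dx\,dv+(1-\theta)\int_0^t\!\!\int_{\partial\Omega}J\,d\sigma\,ds\le C(1+t).
\end{equation}
Let $J_2=\int_{u\cdot n_x>0}|u|^2f\,u\cdot n_x\,du$. Taking $\zeta=\phi$ in \eqref{phit} shows that $2\int E\cdot j\,dx=-\frac d{dt}\int|E|^2dx$. The incoming flux of $|v|^2f$ is at most $C(1+J)$ by \eqref{in}. The balance of energy and \eqref{mass} therefore give
\begin{equation}\label{energy}
\iint|v|^2f(t)\,dx\,dv+\int_\Omega|E(t)|^2dx+\int_0^t\!\!\int_{\partial\Omega}J_2\,d\sigma\,ds\le C(1+t).
\end{equation}

Put $\psi(s)=\log^{14}(e+s)$. We claim that at almost every point of the wall
\begin{equation}\label{wall}
\int_{v\cdot n_x<0}f\psi(f)\,|v\cdot n_x|\,dv\le\int_{u\cdot n_x>0}f\psi(f)\,u\cdot n_x\,du+J_2+C .
\end{equation}
By \eqref{in}, the left side is at most $(\theta J+C)\,\psi(A(1+J))$. To bound the outgoing integral from below, let $W=\psi(J)^{1/2}\ge1$ and $s_0=J/W^4$. Separating $|u|\le W$ from $|u|>W$, we see that the outgoing flux carried by $\{f\le s_0\}$ is at most
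\[
Cs_0W^3+\frac{J_2}{W^2}=\frac{CJ}W+\frac{J_2}{\psi(J)}.
\]
On the complementary set $\psi(f)\ge\psi(s_0)$, and $\psi(s_0)\le\psi(J)$. Hence
\[
\int_{u\cdot n_x>0}f\psi(f)\,u\cdot n_x\,du\ge\psi(s_0)\,J\Bigl(1-\frac CW\Bigr)-J_2 .
\]
As $J\to\infty$ we have $W\to\infty$ and $\psi(s_0)/\psi(A(1+J))\to1$. Since $\theta<1$, this proves \eqref{wall} for $J$ above a threshold depending only on $A,k,\theta$. Below that threshold the left side of \eqref{wall} is bounded, so the claim follows.

By (L1) with $\Phi(s)=s\psi(s)$, together with \eqref{wall} and \eqref{energy},
\[
\iint f\psi(f)(t)\,dx\,dv\le\iint f_0\psi(f_0)\,dx\,dv+\int_0^t\!\!\int_{\partial\Omega}(J_2+C)\,d\sigma\,ds\le C(1+t).
\]
Adding \eqref{mass} and \eqref{energy} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Proposition \ref{Hbound} and Theorem \ref{criterion} give the stated bound for every bounded solution on $[0,T]$. To construct a global solution, start from Proposition \ref{local} and restart it at the end of each interval obtained. While the endpoint stays below a given $T$, the bound just proved controls the new initial datum. The time steps are then bounded below, so $T$ is passed after finitely many of them. Since $T$ is arbitrary, the solution is defined on $[0,\infty)$.
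\end{proof}

\end{document}
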